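\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\VC}{\mathcal V^{\mathcal C}}
\newcommand{\VP}{\mathcal V^{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\title[Convolution of Lipschitz valuations]{Convolution of Lipschitz valuations on convex bodies and domination by mixed volumes}
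\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the translation invariant valuations which are Lipschitz for the Hausdorff metric form a Banach algebra under convolution, and that no weaker modulus of continuity has this property in dimension at least three. In particular, any two monotone valuations can be convolved. The main step, which uses an envelope of Monge--Amp\`ere type, shows that a homogeneous Lipschitz valuation becomes monotone after one adds a single mixed volume.

Our algebra contains the algebra of integrals of mixed volumes constructed by Dang and Xiao. In dimension $n$, it is strictly larger exactly in the degrees $2,\dots,n-2$. We also identify the two completions introduced by these authors with the space of all continuous valuations and its dual.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

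\section*{Introduction}

Fix a Euclidean space $E$ of dimension $n\ge2$ with unit ball $\B$. Write $\mathcal K(E)$ for the set of its non-empty compact convex subsets and $d_H$ for the Hausdorff distance. A function $\phi:\mathcal K(E)\to\R$ is a \emph{valuation} if $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. The continuous translation invariant valuations form a Banach space $\Val$, with norm $\|\phi\|=\sup_{K\subset\B}|\phi(K)|$. McMullen \cite{Mc77} showed that $\Val=\bigoplus_{i=0}^n\Val_i$, where $\Val_i$ consists of the valuations homogeneous of degree $i$. Alesker \cite{Al01} showed that the mixed volumes $V(K_1,\dots,K_{n-i},-[i])$ span a dense subspace of $\Val_i$.

A valuation is \emph{smooth} if its orbit map $\GL(E)\to\Val$ is smooth. On the space $\Val^\infty$ of these valuations, Bernig and Fu \cite{BF06} constructed a commutative and associative convolution with unit $\vol$. It vanishes on $\Val^\infty_i\times\Val^\infty_j$ when $i+j<n$. For $i+j\ge n$ and smooth bodies of positive curvature, it is given by
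\begin{equation}\label{eq:conv}
V(K_1,\dots,K_{n-i},-)*V(L_1,\dots,L_{n-j},-)=c_{ij}\,V(K_1,\dots,K_{n-i},L_1,\dots,L_{n-j},-),
\end{equation}
where $c_{ij}=\frac{i!\,j!}{n!\,(i+j-n)!}$. We keep this normalization throughout.

The convolution has been extended in two directions. One works with generalized valuations and requires the factors to be transversal \cite{BFa16,AB17,BL26}. The other, due to Dang and Xiao \cite{DX}, requires the factors to be built from mixed volumes. They consider the cone $\mathcal P_i$ of valuations
\[
\phi_\mu=\int V(K_1,\dots,K_{n-i},-[i])\,d\mu(K_1,\dots,K_{n-i}),
\]
where $\mu$ is a positive Radon measure with $\phi_\mu(\B)<\infty$. On $\mathcal V'_i=\mathcal P_i-\mathcal P_i$ they define two norms. The norm $\|\phi\|_{\mathcal C}$ is the infimum of $\phi_+(\B)+\phi_-(\B)$ over the decompositions $\phi=\phi_+-\phi_-$ with $\phi_\pm\in\mathcal P_i$. The norm $\|\phi\|_{\mathcal P}$ is the least $t$ for which the polarization of $\phi$ satisfies
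\[
|\phi(L_1,\dots,L_i)|\le t\,V(L_1,\dots,L_i,\B[n-i])\qquad\text{for all }L_1,\dots,L_i.
\]
Let $\VC=\bigoplus\VC_i$ and $\VP=\bigoplus\VP_i$ be the completions. Their main result \cite[Theorem A]{DX} states that $\VC$ is a Banach algebra under convolution and that $\VP$ is a module over it. Knoerr \cite{Kn}, and independently van Handel, later proved that every smooth valuation is a finite linear combination of mixed volumes, so that $\Val^\infty\subset\VC$.

In this paper we replace the integral representation by a condition on the values of the valuation.

\begin{defn}
A valuation $\phi\in\Val$ is \emph{Lipschitz} if
\[
\|\phi\|_\cL:=\|\phi\|+\sup_{K,L\subset\B,\ K\ne L}\frac{|\phi(K)-\phi(L)|}{d_H(K,L)}<\infty .
\]
We denote the Banach space of these valuations by $\cL$, and put $\cL_i=\cL\cap\Val_i$.
\end{defn}

This space contains $\VC$. It also contains every translation invariant valuation which is \emph{monotone}, that is, increasing for inclusion.

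\begin{thrmx}\label{A}
The convolution of smooth valuations has a unique extension $*:\cL\times\cL\to\cL$ such that $\phi_\nu*\psi_\nu\to\phi*\psi$ in $\Val$ whenever $\phi_\nu\to\phi$ and $\psi_\nu\to\psi$ in $\Val$ and both sequences are bounded in $\cL$. This extension is bilinear, commutative and associative, and
\[
\|\phi*\psi\|_\cL\le C_n\|\phi\|_\cL\|\psi\|_\cL .
\]
Thus $\cL$ is a graded Banach algebra with unit $\vol$. It contains $\VC$ as a subalgebra.
\end{thrmx}

The modulus of continuity is optimal. For $n\ge3$, the corresponding inequality fails for every concave modulus $\omega$ with $\omega(t)/t\to\infty$ as $t\to0$, and in particular for every H\"older exponent below one (Proposition \ref{prop:sharp}).

We deduce Theorem \ref{A} from a decomposition of Jordan type.

\begin{thrmx}\label{B}
Let $1\le i\le n-1$ and $\phi\in\Val_i$. The following are equivalent.
\begin{enumerate}
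\item $\phi$ is Lipschitz.
\item $\phi$ is a difference of two monotone elements of $\Val_i$.
\item There is a convex body $L$ such that both valuations $V(L[n-i],-[i])\pm\phi$ are monotone.
\end{enumerate}
In (3) one can take $L\subset C_n\|\phi\|_\cL^{1/(n-i)}\B$.
\end{thrmx}

In the dictionary between convex and algebraic geometry, this corresponds to placing a cycle inside a complete intersection of comparable degree; compare \cite{CP99,Wa20}. Our proof is analytic. It applies Perron's method to a differential inequality of the same kind as the $J$-equation \cite{Do99}.

\medskip

The next result determines the two completions. It gives the module statement of \cite{DX} its largest possible range, and it answers their question about $\VP\times\VP$.

\begin{thrmx}\label{C}
The following hold.
\begin{enumerate}
\item The norms $\|\cdot\|_{\mathcal P}$ and $\|\cdot\|$ are equivalent. Hence $\VP=\Val$, and $\Val$ is a Banach module over $\VC$.
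\item One has $\VC_i=\mathcal V'_i$, and the convolution identifies this space with the topological dual of $\Val_{n-i}$. A valuation $\phi\in\Val_i$ lies in $\VC_i$ if and only if $\psi\mapsto\psi*\phi$ is continuous from $(\Val^\infty,\|\cdot\|)$ to $\Val$.
\item If $i,j\le n-1$ and $i+j\ge n$, the convolution has no continuous extension $\VP_i\times\VP_j\to\Val$.
\end{enumerate}
\end{thrmx}

It remains to compare $\cL$ with $\VC$. By Theorems \ref{B} and \ref{C}, they agree if and only if every homogeneous monotone valuation is a signed integral of mixed volumes. There is evidence for this. McMullen proved the equality in degree one \cite{Mc80}, and showed that monotone valuations of degree $1$ or $n-1$ are mixed volumes \cite{Mc90}. Related representations hold in all degrees under rotational symmetry \cite{BO26}. The general statement is nevertheless false.

\begin{thrmx}\label{D}
One has $\VC_i=\cL_i$ if and only if $i\in\{0,1,n-1,n\}$. For each $2\le i\le n-2$, some monotone valuation of degree $i$ does not belong to $\mathcal P_i-\mathcal P_i$.
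\end{thrmx}

So for $n\ge4$, Theorem \ref{A} applies to a strictly larger algebra than \cite[Theorem A]{DX}. We obtain the valuations of Theorem \ref{D} from the open mapping theorem and a construction on many scales. An analogous phenomenon for convex hulls of Jacobians was found by Tak\'a\v c \cite{Ta25}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes the notation. Theorem \ref{C} is proved in Section \ref{sec:compl}, Theorem \ref{B} in Section \ref{sec:dom}, Theorem \ref{A} in Section \ref{sec:conv} and Theorem \ref{D} in Section \ref{sec:strict}.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants depending only on $n$, and $m=n-1$. The spaces $\Val_0$ and $\Val_n$ are spanned by the constant $1$ and by $\vol$. Our statements are trivial for valuations of these degrees, so we omit them from the proofs. We refer to \cite{Sch} for the Brunn--Minkowski theory.

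\subsection{Polarization and Lipschitz valuations}
The polarization of $\phi\in\Val_i$ is
\begin{equation}\label{eq:pol}
\phi(K_1,\dots,K_i)=\frac1{i!}\sum_{\emptyset\ne I\subset\{1,\dots,i\}}(-1)^{i-|I|}\,\phi\Big(\sum_{a\in I}K_a\Big).
\end{equation}
It is symmetric and Minkowski linear in each variable, and $\phi(K_1,\dots,K_r,-[i-r])$ belongs to $\Val_{i-r}$ \cite[Section 6.3]{Sch}. By \eqref{eq:pol}, if $K_1,\dots,K_r\subset C\B$, then the norms $\|\cdot\|$ and $\|\cdot\|_\cL$ of this valuation are at most a constant times those of $\phi$.

The homogeneous components of $\phi\in\Val$ are fixed linear combinations of the valuations $K\mapsto\phi(aK/n)$, $0\le a\le n$. Hence $\cL=\bigoplus\cL_i$. Note also that the closed balls of $\cL$ are closed in $\Val$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A monotone translation invariant valuation $\phi$ satisfies $\|\phi\|_\cL\le C\|\phi\|$.
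\item Every $\phi\in\cL_i$ is a limit in $\Val$ of valuations $\phi_\nu\in\Val_i^\infty$ with $\|\phi_\nu\|_\cL\le2\|\phi\|_\cL$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a valuation is continuous \cite[Theorem 8]{Mc77}. If $K,L\subset\B$ and $s=d_H(K,L)$, then $\phi(K)\le\phi(L+s\B)\le\phi(L)+Cs\|\phi\|$, by expanding in $s$.

(2) Average $\phi\circ g^{-1}$ against smooth probability densities on $\GL(E)$ whose supports shrink to the identity.
\end{proof}

\subsection{Products of quadratic forms}
We use the algebra underlying Lagerberg's superforms \cite{La12}. Let $W$ be a Euclidean space of dimension $d\le n$. In the commutative algebra $\bigoplus_k\Lambda^kW^*\otimes\Lambda^kW^*$, a quadratic form is an element of degree one, and we write $\xi^2=\xi\otimes\xi$ for $\xi\in W^*$. Let $\cA^k$ be the span of the products $\xi_1^2\cdots\xi_k^2$. We identify $\cA^d$ with $\R$, so that $Q^d=d!\det Q$.

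For $T\in\cA^k$ and $v=v_1\wedge\dots\wedge v_k$, put $T(v)=\langle T,v\otimes v\rangle$. For example, $Q^k(v)=k!\det(Q(v_a,v_b))$. Identifying $W$ with $W^*$, the tensors $v\otimes v$ span $\cA^k$. Hence the maximum $|T|$ of $|T(v)|$ over decomposable unit $v$ is a norm. Moreover,
\begin{equation}\label{eq:hodge}
T\,\xi_1^2\cdots\xi_{d-k}^2=T(v),\qquad\text{where $v$ is the Hodge dual of }\xi_1\wedge\dots\wedge\xi_{d-k}.
\end{equation}
In particular, the pairing $\cA^k\times\cA^{d-k}\to\R$ is perfect.

We say that a quadratic form $Q\ge0$ \emph{dominates} $T$ if $|T(v)|\le Q^k(v)$ for every decomposable $v$. We also set
\[
G(T,Q)=\max\big\{|T\,\xi_1^2\cdots\xi_{d-k}^2|\ :\ \xi_a^2\le Q\text{ for all }a\big\}.
\]

\begin{lem}\label{lem:alg}
Let $T\in\cA^k$ and $T'\in\cA^l$ with $k,l\ge1$.
\begin{enumerate}
\item The forms dominating $T$ form a convex set, stable under addition of semipositive forms.
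\item If $Q$ dominates $T$, then $(Q^k\pm T)Q_1\cdots Q_{d-k}\ge0$ for all $Q_1,\dots,Q_{d-k}\ge0$.
\item If $Q$ dominates $T$ and $T'$, then $CQ$ dominates $TT'$.
\item If $Q>0$ and $G(T,Q)\le\det Q$, then $Q$ dominates $T$.
\item $G$ is continuous, is a seminorm in $T$, and satisfies $G(T,Q)\le|T|\det(I+Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\det^{1/k}$ is concave and increasing on semipositive $k\times k$ matrices. For (2), write each $Q_a$ as a sum of squares and use \eqref{eq:hodge}. Statements (3) and (4) are invariant under $\GL(W)$, and in (3) we may assume $Q>0$ by approximation. So we may take $Q=I$. Then (3) is the boundedness of a bilinear map in finite dimension, and (4) follows from $G(T,I)=|T|$. For (5), write $\xi_a=Q^{1/2}\eta_a$ with $|\eta_a|\le1$ and use \eqref{eq:hodge}.
\end{proof}

\subsection{The form of a smooth valuation}
Let $\cH$ be the space of smooth positively $1$-homogeneous functions on $E\setminus\{0\}$. A convex body $K$ is \emph{regular} if its support function $h_K$ lies in $\cH$. Regular bodies are dense, and their support functions are the $f\in\cH$ with $D^2f\ge0$. Every element of $\cH$ is a difference of support functions of smooth bodies of positive curvature. Hence mixed volumes, polarizations and \eqref{eq:conv} extend to $\cH$ by multilinearity.

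Let $1\le i\le n-1$ and $k=n-i$. By Knoerr's theorem \cite{Kn}, the elements of $\Val_i^\infty$ are exactly the finite sums
\[
\phi=\sum_aV(f_{a1},\dots,f_{ak},-[i]),\qquad f_{ab}\in\cH.
\]
Given such a presentation, we put $T_\phi=\sum_aD^2f_{a1}\cdots D^2f_{ak}$. Any presentation will do in what follows. By \eqref{eq:conv}, for $\psi\in\Val_j^\infty$ with $i+j>n$ we may take $T_{\phi*\psi}=c_{ij}T_\phi T_\psi$.

The form $T_\phi$ is homogeneous of degree $-k$. Both $D^2f(x)$ and $T_\phi(x)$ descend to $E/\R x$, so domination can be tested on any hypersurface transverse to the rays. We use the unit sphere $\mathbb S$ and its affine tangent hyperplanes, which we call \emph{charts} and identify with $\R^m$. The expression of mixed area measures by mixed discriminants gives
\begin{equation}\label{eq:int}
\phi(g_0,\dots,g_{i-1})=\frac1{n!}\int_\Sigma g_0\,T_\phi\,D^2g_1\cdots D^2g_{i-1},\qquad g_a\in\cH .
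\end{equation}
Here all forms are restricted to $\Sigma$, which is either $\mathbb S$, or a chart such that $g_0T_\phi$ is supported in the cone over a compact subset of it.

\begin{lem}\label{lem:mono}
Let $L$ be a regular body such that $D^2h_L$ dominates $T_\phi$ everywhere. Then both valuations $V(L[k],-)\pm\phi$ are monotone. If $L\subset r\B$, then $\|\phi\|_\cL\le Cr^k$.
\end{lem}

\begin{proof}
Let $\theta$ be one of the two valuations. For regular $K\subset K'$, formula \eqref{eq:int} and Lemma \ref{lem:alg}(2) give
\[
\theta(K')-\theta(K)=\sum_{a=0}^{i-1}\theta(h_{K'}-h_K,K[a],K'[i-1-a])\ge0 .
\]
The general case follows by approximation. Both valuations vanish on points, so they are non-negative and $\|\phi\|\le Cr^k$. Now apply Lemma \ref{lem:basic}(1) to each of them.
\end{proof}

\section{The completions $\VP$ and $\VC$}\label{sec:compl}

\subsection{An estimate for continuous valuations}

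\begin{prop}\label{prop:P}
For every $\psi\in\Val_k$ and all convex bodies $K_1,\dots,K_k$,
\[
|\psi(K_1,\dots,K_k)|\le C\|\psi\|\,V(K_1,\dots,K_k,\B[n-k]).
\]
\end{prop}

\begin{proof}
By continuity we may assume that all the bodies have non-empty interior.

\textbf{Step 1}: all the bodies equal $K$. Let $a_1\ge\dots\ge a_n$ be the semi-axes of the John ellipsoid of $K$, and take a cubical grid of mesh $a_k$ parallel to these axes. Cutting successively by the hyperplanes of the grid gives $\psi(K)=\sum_F\pm\psi(K\cap F)$, where $F$ runs over the faces of the grid which meet $K$. Each term is at most $C\|\psi\|a_k^k$ in absolute value. The number of terms is at most $C\prod_j(1+a_j/a_k)\le Ca_1\cdots a_k/a_k^k$. Therefore
\[
|\psi(K)|\le C\|\psi\|\,a_1\cdots a_k\le C\|\psi\|\,V(K[k],\B[n-k]).
\]

\textbf{Step 2}: the general case. Put $p_0(t)=V((\sum t_aK_a)[k],\B[n-k])$. By \eqref{eq:pol} and Step 1,
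\begin{equation}\label{eq:cap}
t_1\cdots t_k\,|\psi(K_1,\dots,K_k)|\le C\|\psi\|\,p_0(t)\qquad\text{for all }t_1,\dots,t_k>0 .
\end{equation}
We choose $t$ following Gurvits' capacity argument \cite{Gu09}. Let $p_r(t_{r+1},\dots,t_k)$ be the value of $\partial_1\cdots\partial_rp_0$ at $t_1=\dots=t_r=0$. Take $t_k=1$, so that $p_{k-1}=k!\,V(K_1,\dots,K_k,\B[n-k])$.

Suppose that $t_{r+1},\dots,t_k$ have been chosen, and write $p_{r-1}=\sum_sb_st_r^s$. Then $b_1=p_r$. The sequence $(b_s)$ is positive, and it is log-concave by the Alexandrov--Fenchel inequality. For $t_r=b_0/b_1$ each term is therefore at most $b_0$, so that $p_{r-1}\le(k+1)t_rp_r$. In the end $p_0(t)\le Ct_1\cdots t_k\,V(K_1,\dots,K_k,\B[n-k])$, and \eqref{eq:cap} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
(1) Proposition \ref{prop:P} gives $\|\cdot\|_{\mathcal P}\le C\|\cdot\|$, and the reverse inequality is clear. As $\mathcal V'_i$ is dense in $\Val_i$, we get $\VP=\Val$. The module structure is explicit. For $\phi_\mu\in\mathcal V'_i$ and $\psi\in\Val_j$ with $k=n-i\le j$, put
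\begin{equation}\label{eq:module}
\phi_\mu*\psi=c_{ij}\int\psi(K_1,\dots,K_k,-[j-k])\,d\mu(K_1,\dots,K_k).
\end{equation}
Proposition \ref{prop:P}, applied to $\psi(-[k],M[j-k])$ with $M\subset\B$, bounds the norm of this valuation by $C\phi_{|\mu|}(\B)\|\psi\|$. For $\psi\in\mathcal V'_j$, formula \eqref{eq:module} is the convolution of \cite{DX}. It is symmetric by Fubini's theorem, so it depends on $\mu$ only through $\phi_\mu$. By density, the latter holds for all $\psi$. Thus
\begin{equation}\label{eq:modbound}
\|\phi*\psi\|\le C\|\phi\|_{\mathcal C}\|\psi\| .
\end{equation}

(2) By \eqref{eq:modbound}, each $\phi\in\mathcal V'_i$ defines a functional $\ell_\phi(\psi)=c_{ik}^{-1}\,\phi*\psi$ on $\Val_k$, of norm at most $C\|\phi\|_{\mathcal C}$. It determines $\phi$, because $\ell_\phi(V(M[i],-[k]))=\phi(M)$.

Conversely, $\Val_k$ is isometric to a subspace of the continuous functions on the compact set $\{K\subset\B\}$. By the theorems of Hahn--Banach and Riesz, every $\ell\in\Val_k^*$ is given by a signed measure $\mu$ on this set, of total variation $\|\ell\|$. Then $\ell=\ell_\phi$ for
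\begin{equation}\label{eq:rep}
\phi=\int_{\{K\subset\B\}}V(K[k],-[i])\,d\mu(K),
\end{equation}
and $\|\phi\|_{\mathcal C}\le\vol(\B)\|\ell\|$. So $\mathcal V'_i$ is isomorphic to $\Val_k^*$, and in particular it is complete. We record that each of its elements has the form \eqref{eq:rep}.

In the last assertion of (2), necessity follows from \eqref{eq:modbound}. If $\psi\mapsto\psi*\phi$ is continuous, there is $\phi'\in\mathcal V'_i$ with $\psi*\phi=\psi*\phi'$ for all $\psi\in\Val_k^\infty$. Taking $\psi=V(M[i],-)$ with $M$ regular gives $\phi=\phi'$.

(3) For $f\in\cH$, the valuations $\phi=V(f,\B[n-i-1],-)$ and $\psi=V(f,\B[n-j-1],-)$ have norm at most $C\max_{\mathbb S}|f|$. But
\[
(\phi*\psi)(\B)=c_{ij}V(f,f,\B[n-2])=\frac{c_{ij}}n\int_{\mathbb S}\Big(f^2-\frac{|\nabla_{\mathbb S}f|^2}{n-1}\Big)
\]
is unbounded under the constraint $\max_{\mathbb S}|f|\le1$. \qed

\section{Domination by a mixed volume}\label{sec:dom}

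In this section $1\le i\le n-1$ and $k=n-i$, so that $m-k=i-1$. Our aim is the following pointwise form of Theorem \ref{B}.

\begin{prop}\label{prop:dom}
Let $\phi\in\Val_i^\infty$ with $\|\phi\|_\cL\le1$. There is a regular body $L\subset C\B$ such that $D^2h_L$ dominates $T_\phi$ everywhere.
\end{prop}

Fix such a valuation and a chart $\R^m$. Let $T$ be the restriction of $T_\phi$ to the chart, and let $\D_r\subset\R^m$ be the open ball of radius $r$ about the origin.

We use the regularized maximum $\max_\eta(a,b)=\frac12(a+b+\sigma(a-b))$, where $\sigma$ is smooth, convex and equal to $|\cdot|$ outside $(-\eta,\eta)$. It lies between $\max(a,b)$ and $\max(a,b)+\eta$. At each point, the Hessian of $\max_\eta(v,v')$ is a convex combination of $D^2v$ and $D^2v'$ plus a semipositive form.

\subsection{An integral estimate}

\begin{lem}\label{lem:ext}
Let $v$ be smooth and convex on $\D_{5/2}$, with $|v|\le M$. Then $v=h_K$ on $\D_2$ for some regular body $K\subset CM\B$.
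\end{lem}

\begin{proof}
We may assume $M=1$. For $C$ large, the function $b(x)=C(\sqrt{1+|x|^2}-\sqrt6)$ is at most $-2$ on $\D_2$ and at least $2$ for $|x|\ge\sqrt6$. It is the restriction of the support function of a ball. Replace it on $\D_{5/2}$ by $\max_1(v,b)$, and extend this change by homogeneity. The result is an element of $\cH$ with semipositive Hessian, bounded by a constant on $\mathbb S$.
\end{proof}

\begin{lem}\label{lem:G}
If $u$ is convex and $C^{1,1}$ on $\D_3$, with $|u|\le M$ and $M>0$, then $\int_{\D_2}G(T,D^2u)\le CM^{m-k}$.
\end{lem}

\begin{proof}
By homogeneity, mollification and dominated convergence, we may assume that $M=1$ and that $u$ is smooth with $D^2u>0$ on $\D_{5/2}$. Let $K$ be given by Lemma \ref{lem:ext}. Call $g\in C_c^\infty(\D_2)$ \emph{admissible} if $|g|\le1$ and $D^2g\ge-2D^2u$. In that case $2h_K+g$ is the support function of a body in $C\B$.

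Let $g_1,\dots,g_{i-1}$ be admissible. Then $\phi(-,g_1,\dots,g_{i-1})$ has $\cL$-norm at most $C$. For any $g_0\in C_c^\infty(\D_2)$ and small $s$, the function $\frac12h_\B+sg_0$ is a support function. It follows that $|\phi(g_0,\dots,g_{i-1})|\le C\max|g_0|$, and \eqref{eq:int} gives
\begin{equation}\label{eq:L1}
\int_{\D_2}|T\,D^2g_1\cdots D^2g_{i-1}|\le C.
\end{equation}
This proves the lemma if $i=1$.

For $i\ge2$, consider the cubes $P\subset\D_2$ of a fine grid. For each of them, choose covectors $\xi_{P,1},\dots,\xi_{P,i-1}$ realizing $G(T,D^2u)$ at its centre, and a smooth cutoff $0\le\chi_P\le1$ supported in its interior. Put
\[
g_a(x)=\lambda^{-2}\sum_P\chi_P(x)\cos(\lambda\,\xi_{P,a}(x)+\theta_a).
\]
On $P$ we have $D^2g_a=-\chi_P\cos(\lambda\xi_{P,a}+\theta_a)\,\xi_{P,a}^2+O(1/\lambda)$. So $g_a$ is admissible when the grid is fine and $\lambda$ is large. Average \eqref{eq:L1} over the phases $\theta_a$, let $\lambda\to\infty$, and then let $\chi_P$ increase to $1$. This gives
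\[
\sum_P\int_P|T\,\xi_{P,1}^2\cdots\xi_{P,i-1}^2|\le C .
\]
As the mesh tends to zero, the left side tends to $\int_{\D_2}G(T,D^2u)$.
\end{proof}

\subsection{The envelope}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
It suffices to obtain domination on $\D_{1/2}$. Indeed, a fixed finite number of such caps covers the sphere, and by Lemma \ref{lem:alg}(1) we can add the corresponding bodies.

Let $T'=\chi T$, where $\chi\in C_c^\infty(\D_1)$ satisfies $0\le\chi\le1$ and equals $1$ on $\D_{1/2}$. Let $\cS$ be the set of smooth convex functions $v$ on $\D_5$ such that $\sup v<0$ and $D^2v$ dominates $T'$ everywhere. It contains the large multiples of $|x|^2-26$. By Lemma \ref{lem:alg}(1), if $v,v'\in\cS$ then $\max_\eta(v,v')\in\cS$ for small $\eta$. Hence the convex function
\[
u=\sup\{v:v\in\cS\}\le0
\]
is, on each compact set, a uniform limit of elements of $\cS$.

By Lemma \ref{lem:ext}, it is enough to show that $u\ge-C$. We may assume $u\not\equiv0$, and then $u<0$ everywhere by convexity. Put $M=-\min_{\overline\D_1}u$.

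\medskip
\textbf{Claim 1}: every $p$ with $|p|<M/6$ is a subgradient of $u$ at some point of $\overline\D_1$. In particular, taking $p=0$, we have $u\ge-M$ on $\D_5$.

Let $\ell$ be the largest affine function of slope $p$ with $\ell\le u$ on $\overline\D_1$. Then $\ell\le-M+6|p|<0$ on $\D_5$. Given $\eta>0$, choose $v\in\cS$ with $v>u-\eta$ on $\overline\D_1$. For small $\eta'$, the function $\max_{\eta'}(v,\ell-2\eta)$ equals $v$ on $\D_1$, so it lies in $\cS$. Therefore $\ell-2\eta\le u$ on $\D_5$, and the claim follows.

\medskip
\textbf{Claim 2}: if a quadratic polynomial $q$ with Hessian $Q>0$ satisfies $q\le u$ near $y$ and $q(y)=u(y)$, then $\det Q\le G(T'(y),Q)$.

Suppose not. By Lemma \ref{lem:alg}(4) and (5), there are $\delta>0$ and a closed ball $P$ centred at $y$ on which $q\le u$ and $Q-2\delta I$ dominates $T'$. Put $\tilde q=q-\delta|x-y|^2+\eta$. For small $\eta>0$ we have $\tilde q<0$ on $P$ and $\tilde q<u-2\eta$ near $\partial P$. Choose $v\in\cS$ with $v>u-\eta$ on $P$, and replace it on $P$ by $\max_{\eta'}(v,\tilde q)$ with $\eta'$ small. This gives an element of $\cS$ which exceeds $u$ at $y$, a contradiction.

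\medskip
We now bound $M$. Consider the Moreau envelope
\[
u_\eps(x)=\min_{y\in\overline\D_4}\Big(u(y)+\frac{|x-y|^2}{2\eps}\Big).
\]
It is convex and $C^{1,1}$. On $\D_3$ we have $-M\le u_\eps\le0$, and the minimizer $y(x)$ satisfies $|y(x)-x|^2\le2\eps M$. If $p$ is a subgradient of $u$ at $y\in\overline\D_1$, then $\nabla u_\eps(y+\eps p)=p$. By Claim 1 and the area formula, for small $\eps$,
\begin{equation}\label{eq:lower}
cM^m\le\int_{\D_2}\det D^2u_\eps .
\end{equation}

Let $x\in\D_2$ be a point where $u_\eps$ is twice differentiable, with Hessian $Q$. For small $h$ we have
\[
u(y(x)+h)-u(y(x))\ge u_\eps(x+h)-u_\eps(x).
\]
If $Q>0$, Claim 2 therefore applies at $y(x)$ to a polynomial with Hessian $Q-\delta I$, for every small $\delta>0$. Hence $\det Q\le G(T'(y(x)),Q)$. This inequality is trivial if $\det Q=0$. By Lemma \ref{lem:alg}(5) and the uniform continuity of $T'$, as $\eps\to0$,
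\[
\int_{\D_2}\det D^2u_\eps\le\int_{\D_2}G(T,D^2u_\eps)+o(1)\int_{\D_2}\det(I+D^2u_\eps).
\]
The last integral is the volume of the image of $\D_2$ under $x\mapsto x+\nabla u_\eps(x)$, so it is at most $C(1+M)^m$. Lemma \ref{lem:G} and \eqref{eq:lower} now give $cM^m\le CM^{m-k}$. Thus $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{lem:basic}(1). Assume (1). By scaling we may suppose that $\|\phi\|_\cL=1/2$. Take $\phi_\nu$ as in Lemma \ref{lem:basic}(2). Proposition \ref{prop:dom} and Lemma \ref{lem:mono} give bodies $L_\nu\subset C\B$ such that $V(L_\nu[k],-)\pm\phi_\nu$ are monotone. A subsequence of $(L_\nu)$ converges, and monotonicity passes to the limit.
\end{proof}

\section{The convolution of Lipschitz valuations}\label{sec:conv}

\subsection{A displacement formula}
In complementary degrees we use a smooth version of the fan displacement rule of Fulton and Sturmfels \cite{FS97}.

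\begin{lem}\label{lem:disp}
Let $\phi\in\Val_i^\infty$ and $\psi\in\Val_j^\infty$, with $i,j\ge1$ and $i+j=n$. For $0<|v|\le1$,
\begin{equation}\label{eq:disp}
\phi*\psi=\frac{c_{ij}}{n!}\int_ET_\phi(x)\,T_\psi(x+v)\,dx .
\end{equation}
Moreover, for every $R\ge0$,
\begin{equation}\label{eq:tail}
\int_{|x|>R}|T_\phi(x)\,T_\psi(x+v)|\,dx\le\frac C{1+R}\,\|\phi\|_\cL\|\psi\|_\cL .
\end{equation}
\end{lem}

\begin{proof}
For regular bodies $K,L$, put $F(x)=h_K(x)+h_L(x+v)$. Since $F-h_{K+L}$ is bounded, the subgradients of $F$ lie in $K+L$ and fill its interior. The subdifferentials of $F$ at $0$ and $-v$ are translates of $K$ and $L$, and $F$ is smooth elsewhere. Computing the total Monge--Amp\`ere mass of $F$, we find
\[
\vol(K+L)=\vol(K)+\vol(L)+\int_E\det\big(D^2h_K(x)+D^2h_L(x+v)\big)\,dx .
\]
Take $K=\sum_{a\le j}s_aK_a$ and $L=\sum_{b\le i}t_bL_b$. The integrand becomes a polynomial in $(s,t)$ whose coefficients are non-negative, hence integrable. Comparing the coefficients of $\prod s_a\prod t_b$ gives \eqref{eq:disp} for mixed volumes. The general case follows by multilinearity.

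For \eqref{eq:tail}, normalize both norms to be $1$. Let $K,L\subset C\B$ be given by Proposition \ref{prop:dom} for $\phi,\psi$. By Lemma \ref{lem:alg}(1) and (3), the integrand is at most $C\det D^2F$. So the integral is at most $C\vol(\nabla F(\{|x|>R\}))$, which settles the case $R\le2$. By convexity,
\[
\nabla F(x)\cdot x\ge F(x)-F(0)\ge h_{K+L}(x)-C .
\]
Hence, for $|x|>R\ge2$, the point $\nabla F(x)\in K+L$ is within $C/R$ of the boundary of $K+L$. Such points fill a volume at most $C/R$.
\end{proof}

\subsection{Estimates for smooth valuations}

\begin{prop}\label{prop:est}
Let $i,j\le n-1$ and $i+j\ge n$.
\begin{enumerate}
\item For $\phi\in\Val_i^\infty$ and $\psi\in\Val_j^\infty$, one has $\|\phi*\psi\|_\cL\le C\|\phi\|_\cL\|\psi\|_\cL$.
\item If $\phi_\nu\in\Val_i^\infty$ and $\psi_\nu\in\Val_j^\infty$ are bounded in $\cL$ and $\|\phi_\nu\|\to0$, then $\|\phi_\nu*\psi_\nu\|\to0$.
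\end{enumerate}
\end{prop}

\begin{proof}
(1) For $i+j=n$ this is Lemma \ref{lem:disp} with $R=0$. Let $i+j>n$, normalize both norms to be $1$, and take $K,L$ from Proposition \ref{prop:dom}. By Lemma \ref{lem:alg}(1) and (3), the form $C\,D^2h_{K+L}$ dominates $T_{\phi*\psi}=c_{ij}T_\phi T_\psi$. Lemma \ref{lem:mono} gives the estimate.

(2) By (1), the valuations $\phi_\nu*\psi_\nu$ are equicontinuous. So it suffices to prove convergence at each regular body $M\subset\B$. Up to a constant factor, $(\phi_\nu*\psi_\nu)(M)$ is the convolution of $\phi_\nu$ with $\psi_\nu(M[i+j-n],-[n-i])$. The latter valuations are smooth and bounded in $\cL$. We may therefore assume that $i+j=n$.

Put $T_\nu=T_{\phi_\nu}$ and $k=n-i$. By Proposition \ref{prop:dom}, there is a bounded sequence of regular bodies $L_\nu$ with $|T_\nu|\le C(D^2h_{L_\nu})^k(D^2h_\B)^{m-k}$ on $\mathbb S$. Hence $(T_\nu)$ is bounded in $L^1(\mathbb S)$. Hessians of elements of $\cH$ give local frames for the quadratic forms on $T\mathbb S$. By a partition of unity, every smooth section of $\cA^{i-1}$ over $\mathbb S$ is thus a finite sum of terms $g_0D^2g_1\cdots D^2g_{i-1}$. Since $\|\phi_\nu\|\to0$, formula \eqref{eq:int} shows that $T_\nu\to0$ weakly as measures on $\mathbb S$. As $T_\nu$ is homogeneous of degree $-k>-n$, the sequence is bounded in $L^1_{\rm loc}(E)$ and tends weakly to zero on $E$.

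Let $\rho$ be a smooth probability density supported in $\B$, and put $S_\nu(x)=\int T_{\psi_\nu}(x+v)\rho(v)\,dv$. The forms $T_{\psi_\nu}$ are also bounded in $L^1_{\rm loc}(E)$, so $(S_\nu)$ is bounded in $C^1_{\rm loc}(E)$. By the Arzel\`a--Ascoli theorem, $\int\chi T_\nu S_\nu\to0$ for each $\chi\in C_c(E)$. Take $0\le\chi\le1$ with $\chi=1$ on $R\B$. Averaging \eqref{eq:disp} and \eqref{eq:tail} over $v$ gives $\limsup_\nu|\phi_\nu*\psi_\nu|=O(1/R)$. As $R$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $X_i(r)=\{\phi\in\Val_i^\infty:\|\phi\|_\cL\le r\}$. By Proposition \ref{prop:est}(2) and commutativity, the convolution is uniformly continuous on $X_i(r)\times X_j(r)$ for the norm $\|\cdot\|$. So it extends continuously to the product of the closures, and these extensions agree for different $r$. By Lemma \ref{lem:basic}(2), the closure of $X_i(r)$ contains the ball of radius $r/2$ of $\cL_i$. This proves existence and uniqueness. The estimate of Proposition \ref{prop:est}(1) passes to the limit, and then so do the algebraic identities.

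Lemma \ref{lem:basic}(1) gives $\|\phi\|_\cL\le C\|\phi\|_{\mathcal C}$ on $\VC_i=\mathcal V'_i$. To compare the two products, write $\phi\in\VC_i$ as in \eqref{eq:rep}. Approximate $\mu$ weakly by measures $\mu_\nu$ of bounded total variation, each carried by finitely many regular bodies in $\B$. The corresponding valuations $\phi_\nu$ are smooth and bounded in $\cL$. They converge to $\phi$ pointwise, hence in $\Val$. Let $\psi\in\cL_j$ and take $\psi_\nu$ as in Lemma \ref{lem:basic}(2). Then
\[
\phi_\nu*\psi_\nu=c_{ij}\int\psi_\nu(K[n-i],-)\,d\mu_\nu(K)\longrightarrow c_{ij}\int\psi(K[n-i],-)\,d\mu(K).
\]
So our product agrees with \eqref{eq:module} on $\VC\times\cL$.
\end{proof}

\subsection{Optimality of the modulus of continuity}
Let $\omega$ be a concave increasing function on $[0,2]$ with $\omega(0)=0$. Define $\|\cdot\|_\omega$ in the same way as $\|\cdot\|_\cL$, with $\omega(d_H)$ in place of $d_H$.

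\begin{prop}\label{prop:sharp}
Let $i,j\le n-1$ and $i+j>n$, and suppose that $\omega(t)/t\to\infty$ as $t\to0$. Then the ratio $\|\phi*\psi\|_\omega/(\|\phi\|_\omega\|\psi\|_\omega)$ is unbounded on $\Val_i^\infty\times\Val_j^\infty$.
\end{prop}

\begin{proof}
The hypotheses force $m\ge2$. Fix a non-zero smooth cutoff $\chi\ge0$ in a chart, and define elements of $\cH$ by
\[
f=\chi\cos\lambda x_1,\qquad g=\chi\cos\lambda x_2,\qquad e=\lambda^{-2}\chi\cos\lambda x_1\cos\lambda x_2 .
\]
Put $\phi=V(f,\B[n-i-1],-)$ and $\psi=V(g,\B[n-j-1],-)$. We have $\|\phi\|\le C$. Since $\lambda^{-2}f$ is bounded in $C^2$, we also have $\|\phi\|_\cL\le C\lambda^2$. Concavity gives $\min(1,\lambda^2t)\le\omega(t)/\omega(\lambda^{-2})$. Hence $\|\phi\|_\omega\le C/\omega(\lambda^{-2})$, and the same holds for $\psi$.

For $|s|\le c$, the function $\frac12h_\B+se$ is the support function of a body $K_s\subset\B$ with $d_H(K_s,K_0)\le\lambda^{-2}$. The function $p(s)=(\phi*\psi)(K_s)$ is a polynomial of degree at most $n$, and $p'(0)$ is a fixed positive multiple of
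\[
n!\,V(e,f,g,\B[n-3])=\lambda^2\int_{\R^m}\chi^3\cos^2(\lambda x_1)\cos^2(\lambda x_2)\,\beta+O(\lambda).
\]
Here $\beta$ is the positive function $(dx_1)^2(dx_2)^2(D^2h_\B)^{n-3}$. So $\max_{|s|\le c}|p(s)-p(0)|\ge c\lambda^2$ for large $\lambda$, and $\|\phi*\psi\|_\omega\ge c\lambda^2/\omega(\lambda^{-2})$. The ratio is thus at least $c\lambda^2\omega(\lambda^{-2})$, which tends to infinity.
\end{proof}

\section{Relationship between $\cL$ and $\VC$}\label{sec:strict}

This section proves Theorem \ref{D}.

\subsection{The degrees $1$ and $n-1$}
In degree one we recall McMullen's argument \cite{Mc80}. A valuation $\phi\in\cL_1$ defines a linear functional on differences of support functions which is bounded for the uniform norm. It is therefore given by a signed measure on $\mathbb S$ with barycentre $0$. This measure is a difference of two positive measures with barycentre $0$ and full support. By Minkowski's theorem, $\phi$ is a difference of two mixed volumes.

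Let $\phi\in\cL_{n-1}$, and let $\phi_\nu=V(f_\nu,-)$ be as in Lemma \ref{lem:basic}(2). Proposition \ref{prop:dom} gives a bounded sequence of bodies $L_\nu$ such that $h_{L_\nu}+f_\nu$ is the support function of a body $L'_\nu$. The numbers $V(L'_\nu,\B[m])=V(L_\nu,\B[m])+\phi_\nu(\B)$ are bounded, so the $L'_\nu$ are bounded up to translation. Passing to a subsequence, we get $\phi=V(L',-)-V(L,-)$.

\subsection{Degree two in dimension four}

\begin{prop}\label{prop:gap}
For $n=4$, the ratio $|\Phi*\Psi|/(\|\Phi\|_\cL\|\Psi\|)$ is unbounded on $\Val_2^\infty\times\Val_2^\infty$.
\end{prop}

We superpose $J$ oscillations at widely separated scales. The idea is that a Lipschitz valuation can correlate with all of them, whereas a single convex function cannot, because a bounded Hessian has bounded quadratic variation across scales.

\begin{proof}
\textbf{Step 1}: the construction. We work in a chart $\R^3$ with coordinates $x=(t,z)\in\R\times\R^2$. For $\xi\in\R^2$, let $\xi^\perp$ be its rotation by $\pi/2$. Fix $0<\eps<1$ and put $\delta=\eps^6$. For a symmetric $2\times2$ matrix $0\le H\le I$ and a unit vector $\xi$, set
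\[
q(H,\xi)=\frac{\delta\tr H}{\delta+H\xi\cdot\xi}\in[0,2].
\]
We have $H\xi\cdot\xi\ge\frac12\tr H\cos^2\theta$, where $\theta$ is the angle between $\xi$ and a top eigenvector. The mean of $(\delta+b\cos^2\theta)^{-1}$ is $(\delta(\delta+b))^{-1/2}$. So the mean of $q$ over $\xi$ is at most $2\sqrt\delta$, and that of $q^2$ is at most $4\eps^3$. Choose $N=N(\eps)$ so large that the vectors $\xi_j=(\cos\frac{2\pi j}N,\sin\frac{2\pi j}N)$ satisfy
\begin{equation}\label{eq:dir}
\frac1N\sum_{j=1}^Nq(H,\xi_j)^2\le5\eps^3\qquad\text{for all }0\le H\le I .
\end{equation}

Let $J$ be a multiple of $N$, and put $s_0=\eta_0=1$. For $j=1,\dots,J$ we choose the following data, in this order:
\begin{itemize}
\item a function $\alpha_j\ge0$ in $C_c^\infty((0,1))$ with $\int\alpha_j^2=1$, for which we write $W_j(t)=\int_0^t\alpha_j^2$;
\item a large frequency $\lambda_j$;
\item a small scale $0<s_j<s_{j-1}$;
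\item a small number $0<\eta_j\le\eta_{j-1}/2$.
\end{itemize}
We require that $|\supp\alpha_{j+1}|\le\eta_j$ and $\|W_{j+1}-W_j\|_\infty\le\eta_j$. To achieve this, cut $[0,1]$ into short intervals and concentrate the mass of $\alpha_j^2$ in each of them on a narrow bump. With $A_j=\bigcup_{l>j}\supp\alpha_l$, we then have
\begin{equation}\label{eq:nest}
|A_j|\le2\eta_j,\qquad\|W_J-W_j\|_\infty\le2\eta_j .
\end{equation}

We call an error term of index $j$ \emph{negligible} if it can be made smaller than $J^{-2}$ by taking $\lambda_j$ large, then $s_j$ small, then $\eta_j$ small, uniformly in the later choices and in the convex bodies involved. Finitely many such terms occur below, and we choose the parameters accordingly. For instance, for $l>j$ the integral $\int\alpha_j\alpha_l\le\|\alpha_j\|_\infty\sqrt{2\eta_j}$ is negligible.

Fix once and for all a non-zero smooth function $0\le\chi\le1$ supported in the unit disc, and let $R=[0,1]\times\{|z|\le1\}$. Define $F_j,g_j\in\cH$, compactly supported in the chart, by
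\[
F_j=\alpha_j(t)\chi(z)\cos(\lambda_j\,\xi_j\cdot z),\qquad g_j=t\,\xi_j^\perp\cdot z\ \text{ near }R .
\]
Put
\[
\psi_j=6V(F_j,g_j,-[2]),\qquad\Psi=\sum_{j=1}^J\psi_j,\qquad\Phi=\sum_{j=1}^J\lambda_j^{-2}\psi_j .
\]
When $j$ is fixed, the indices $1,2$ refer to the basis $(\xi_j,\xi_j^\perp)$. For any quadratic form $Q$, on $R$,
\begin{equation}\label{eq:cof}
D^2g_j\,Q^2=4\,(Q_{t1}Q_{12}-Q_{11}Q_{t2}).
\end{equation}
The expression in parentheses is the $(t,2)$ cofactor of $Q$.

\medskip
\textbf{Step 2}: we have $\|\Phi\|_\cL\le C\sqrt J$ and $\Phi*\Psi\ge cJ-C$.

The form $T_\Phi=6\sum\lambda_j^{-2}D^2F_j\,D^2g_j$ is supported in $R$, and $\lambda_j^{-2}D^2F_j+F_j\xi_j^2$ is negligible. Polarizing \eqref{eq:cof}, we get
\begin{equation}\label{eq:TPhi}
T_\Phi\,Q=12\sum_jF_j\,Q(e_t,\xi_j^\perp)+O(|Q|/J).
\end{equation}
By \eqref{eq:conv}, \eqref{eq:int} and \eqref{eq:TPhi},
\[
\Phi*\Psi=\sum_l\Phi(F_l,g_l)=\frac12\sum_{j,l}\xi_j\cdot\xi_l\int F_jF_l+O(1)=\frac J4\int\chi^2+O(1).
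\]

Next let $K,K'\subset\B$ be regular, and let $u$ be the restriction of $h_{K+K'}$ to the chart. It is convex and $2$-Lipschitz. Hence $|\nabla_zu_t|^2\le u_{tt}\Delta_zu$ and $\int_Ru_{tt}\le C$, and $\int_{|z|\le1}\Delta_zu\,dz\le C$ for each $t$. By \eqref{eq:TPhi} and the Cauchy--Schwarz inequality,
\[
\int|T_\Phi D^2u|\le C+C\Big(\int_R\big(\textstyle\sum_j\alpha_j\big)^2\Delta_zu\Big)^{1/2}\Big(\displaystyle\int_Ru_{tt}\Big)^{1/2}\le C\sqrt J .
\]
Since $\Phi(K)-\Phi(K')=\Phi(h_K-h_{K'},h_{K+K'})$ and $\Phi(\{0\})=0$, formula \eqref{eq:int} gives $\|\Phi\|_\cL\le C\sqrt J$.

\medskip
It now suffices to prove that
\begin{equation}\label{eq:goal}
\|\Psi\|\le C\sqrt{\eps J}+C_\eps,
\end{equation}
with $C_\eps$ independent of $J$. Indeed, for large $J$ the ratio in the statement is then at least $c/\sqrt\eps$.

\medskip
\textbf{Step 3}: a change of variables. Let $K\subset\B$ be regular, and let $u$ be the restriction of $h_K$ to the chart. We use a weighted form of Minty's parametrization \cite{Mi62}. Put
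\[
U(x)=u(x)+\tfrac12|x|^2+\int_0^tW_J,\qquad Y=(\tau,y)=\nabla U(x).
\]
The map $\nabla U$ is a diffeomorphism of $\R^3$ with $|Y-x|\le2$. It sends $R$ into the ball $\Omega$ of radius $4$. From now on $t$ and $z$ are functions of $Y$. Their Jacobian matrix $(D^2U)^{-1}$ is symmetric, and it lies between $0$ and $\operatorname{diag}((1+\alpha_J(t)^2)^{-1},1,1)$. With $H=D_yz$ and $h=\tr H$, it follows that $(t,z)$ is $1$-Lipschitz and that
\begin{equation}\label{eq:minty}
0\le H\le I,\qquad\partial_\tau z=\nabla_yt,\qquad|\nabla_yt|^2\le h\,\partial_\tau t,\qquad\alpha_J(t)^2\,\partial_\tau t\le1 .
\end{equation}

Consider the positive measures
\[
d\mu_j=\alpha_j(t)^2\,\partial_\tau t\,dY=\partial_\tau\big(W_j(t)\big)\,dY .
\]
Integrating first in $\tau$ gives
\begin{equation}\label{eq:mu1}
\mu_j(\Omega\cap\{t\in A\})\le C\int_A\alpha_j^2\qquad\text{for Borel sets }A\subset\R .
\end{equation}
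Let $\Omega'$ be the ball of radius $5$, and let $\varphi\ge0$ be a Lipschitz function supported in it. Integration by parts, \eqref{eq:nest} and the last inequality of \eqref{eq:minty} give
\begin{equation}\label{eq:mu2}
\int\varphi\,d\mu_j\le\int\varphi\,d\mu_J+C\eta_j\operatorname{Lip}(\varphi)\le\int\varphi\,dY+C\eta_j\operatorname{Lip}(\varphi).
\end{equation}

Fix a smooth radial probability density $\rho$ on $\R^3$, positive exactly on the open unit ball. For $0\le j\le J$, let $z^{(j)}$, $H_j$ and $h_j$ be the mollifications of $z$, $H$ and $h$ by $\rho$ at scale $s_j$. Then $H_j=D_yz^{(j)}$ is $C/s_j$-Lipschitz, $0\le H_j\le I$, and $|z-z^{(j)}|\le s_j$.

\medskip
\textbf{Step 4}: the estimate at one scale. Fix $j$, and write $\xi=\xi_j$ and $\lambda=\lambda_j$. By \eqref{eq:int} and \eqref{eq:cof},
\[
\psi_j(K)=\int F_j\,(U_{t1}U_{12}-U_{11}U_{t2})\,dx+\int F_j\,u_{t2}\,dx .
\]
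The last integral equals $\int u\,\alpha_j'\,\partial_2\chi\,\cos(\lambda z_1)\,dx$. It is negligible by one more integration by parts. In the first integral, the cofactor equals $\det(D^2U)\,\xi^\perp\cdot\nabla_yt$. So, with $a=\alpha_j(t)\chi(z)$ and up to a negligible term,
\begin{equation}\label{eq:psi}
\psi_j(K)=\int a\cos(\lambda z_1)\,\xi^\perp\cdot\nabla_yt\,dY .
\end{equation}

Put $\beta=\delta+H_{j-1}\xi\cdot\xi$ and $\gamma=H_{j-1}\xi\cdot\xi^\perp$. Since $(H_{j-1}\xi)^\perp=(\beta-\delta)\xi^\perp-\gamma\xi$, we have
\[
\xi^\perp=\frac\gamma\beta\,\xi+\frac1\beta(H_j\xi)^\perp+r,\qquad r=\frac\delta\beta\,\xi^\perp+\frac1\beta\big((H_{j-1}-H_j)\xi\big)^\perp .
\]
The functions $a\gamma/\beta$ and $a/\beta$ are supported in $\Omega$. Their $C^1$ norms are bounded in terms of $\alpha_j$, $s_{j-1}$ and $\delta$, which are fixed before $\lambda$. We claim that the first two terms of this decomposition contribute negligibly to \eqref{eq:psi}.

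For the first, \eqref{eq:minty} gives $\cos(\lambda z_1)\,\xi\cdot\nabla_yt=\lambda^{-1}\partial_\tau\sin(\lambda z_1)$, and we integrate by parts in $\tau$. For the second, replacing $z_1$ by $z_1^{(j)}$ inside the cosine costs at most $C\|\alpha_j\|_\infty\lambda s_j/\delta$, which is negligible. With $S=\sin(\lambda z_1^{(j)})$, what remains is
\[
\frac1\lambda\int\frac a\beta\,(\nabla_yS)^\perp\cdot\nabla_yt\,dY=-\frac1\lambda\int S\,\Big(\nabla_y\frac a\beta\Big)^\perp\cdot\nabla_yt\,dY,
\]
which is negligible as well.

To treat the third term, put
\[
Z=\Big\{Y\in\Omega:\min_{0\le l\le J}h_l(Y)<\eps\Big\},\qquad b_j=\frac{q(H_{j-1},\xi_j)}\eps+\frac{|H_j-H_{j-1}|}\delta .
\]
Then $|r|\le\mathbf 1_Z+b_j$ on $\Omega$. By \eqref{eq:minty}, the contribution of $r$ to \eqref{eq:psi} is at most
\[
\int_\Omega(\mathbf 1_Z+b_j)\,\big(\alpha_j(t)^2\,\partial_\tau t\big)^{1/2}\,h^{1/2}\,dY .
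\]
The part of this integral where $t\in A_j$ is negligible, by the Cauchy--Schwarz inequality, \eqref{eq:mu1} and \eqref{eq:nest}. The rest is carried by $\Omega_j=\Omega\cap\{t\in\supp\alpha_j\setminus A_j\}$, and these sets are pairwise disjoint.

Apply \eqref{eq:mu2} to $b_j^2$ times a fixed cutoff equal to $1$ on $\Omega$. The Lipschitz constant of this function is bounded in terms of $s_j$ and $\eps$, so the error is negligible. Using the Cauchy--Schwarz inequality again, together with $\mu_j(\Omega)\le C$ and $h\le2$, we obtain
\[
|\psi_j(K)|\le C\Big(\int_{\Omega_j\cap Z}h\,dY\Big)^{1/2}+C|\Omega_j|^{1/2}\Big(\int_{\Omega'}b_j^2\,dY+J^{-2}\Big)^{1/2}+CJ^{-2}.
\]

\medskip
\textbf{Step 5}: summation over the scales. Since the sets $\Omega_j$ are disjoint,
\begin{equation}\label{eq:sum}
|\Psi(K)|\le C\Big(J\int_Zh\,dY\Big)^{1/2}+C\Big(\sum_j\int_{\Omega'}b_j^2\,dY\Big)^{1/2}+C .
\end{equation}
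Each point of $Z$ is the centre of a ball, of radius $s_l/2$ for some $l$, on which the mean of $h\ge0$ is at most $C\eps$. Besicovitch's covering theorem gives $\int_Zh\,dY\le C\eps$.

For every $\zeta\in\R^3$, the sum $\sum_j|\hat\rho(s_j\zeta)-\hat\rho(s_{j-1}\zeta)|$ is bounded by the total variation of $\hat\rho$ along a ray. Plancherel's theorem, applied to $H$ truncated to the ball of radius $6$, therefore yields
\begin{equation}\label{eq:qv}
\sum_j\int_{\Omega'}|H_j-H_{j-1}|^2\,dY\le C .
\end{equation}
Finally, divide $\{1,\dots,J\}$ into blocks of $N$ consecutive indices. Within a block, compare each $H_{j-1}$ with the first of them, and apply \eqref{eq:dir} to the latter. As $q$ is Lipschitz in $H$, we get at every point
\[
\sum_jq(H_{j-1},\xi_j)^2\le10\,\eps^3J+C_\eps\sum_j|H_j-H_{j-1}|^2 .
\]
With \eqref{eq:qv}, this gives $\sum_j\int_{\Omega'}b_j^2\,dY\le C\eps J+C_\eps$. Now \eqref{eq:sum} proves \eqref{eq:goal}.
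\end{proof}

\subsection{End of the proof of Theorem \ref{D}}
Let $n=4$. The inclusion $\VC_2\subset\cL_2$ is a continuous map of Banach spaces. If it were onto, the two norms would be equivalent, and \eqref{eq:modbound} would contradict Proposition \ref{prop:gap}. So some $\phi\in\cL_2$ lies outside $\VC_2$. By Theorem \ref{B}, we can make it monotone by adding a mixed volume.

To reach all pairs $(n,i)$ with $2\le i\le n-2$, it suffices to pass from $(n,i)$ to $(n+1,i)$ and to $(n+1,i+1)$. Let $\phi$ be a monotone valuation of degree $i$ on $E$ which is not in $\VC_i$. Put $E'=E\oplus\R e$, and let $\pi:E'\to E$ be the projection. For $K\subset E'$, write $K_s=\{x\in E:x+se\in K\}$. With the convention $\phi(\emptyset)=0$, the formulas
\[
\phi'(K)=\phi(\pi K),\qquad\phi''(K)=\int_\R\phi(K_s)\,ds
\]
define monotone translation invariant valuations on $E'$, of degrees $i$ and $i+1$. We show that neither has the form \eqref{eq:rep}. Let $K\subset E$ and $L\subset E'$ be convex bodies.

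We have $\phi(K)=\phi'(K)$. By Fubini's theorem, $V_{E'}(K[i],L[n+1-i])$ is a constant multiple of $\int V_E(K[i],L_s[n-i])\,ds$, the integral being taken over the non-empty slices. So a representation \eqref{eq:rep} of $\phi'$ would give $\phi\in\VC_i$.

We also have $\phi''(K+r[0,e])=r\phi(K)$. By the projection formula \cite[Theorem 5.3.1]{Sch}, the coefficient of $r$ in $V_{E'}((K+r[0,e])[i+1],L[n-i])$ is $\frac{i+1}{n+1}V_E(K[i],(\pi L)[n-i])$. So a representation \eqref{eq:rep} of $\phi''$ would also give $\phi\in\VC_i$. This completes the proof. \qed

\end{document}
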